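\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}

\title{\bf Jucys--Murphy elements and the one-boundary\\ fused Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Poulain d'Andecy and Zaimi which presents the
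one-boundary fused Hecke algebra $H_{k,n}$ as a quotient of a Hecke algebra of type B.
The proof works over the original ground ring and uses no representation theory. The defining
relations are written as products of Jucys--Murphy elements, and are checked on
$q$-symmetrisers. We also recover the freeness of the symmetric one-boundary Hecke algebra
and the bases indexed by pattern-avoiding signed permutations. The same argument proves their
conjecture that the last defining quasi-idempotent is divisible by $[k+1]_q!$, which gives a
form of $H_{k,n}$ over $\bC[q^{\pm1}]$.
\end{abstract}

\section{Introduction}

By quantum Schur--Weyl duality \cite{Jimbo}, the Hecke algebra accounts for all endomorphisms
of a tensor power of the vector representation $V$ of $U_q(gl_N)$. If one factor is replaced by a
$q$-symmetric power, this role passes to the fused Hecke algebra of Cramp\'e and Poulain
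d'Andecy \cite{CP}. For generic $q$, there is a surjection
\[H_{k,n}=P_kH_{k+n}P_k\ \to\ \mathrm{End}_{U_q(gl_N)}\bigl(S^k_qV\otimes V^{\otimes n}\bigr)\,,\]
where $P_k$ is the $q$-symmetriser on the first $k$ strands of the Hecke algebra $H_{k+n}$.

Generators and relations for $H_{k,n}$ were found by Poulain d'Andecy and Zaimi \cite{PZ}. They
start from the Hecke algebra of type B, with boundary eigenvalues $\al_1,\al_2$, and cancel a
quasi-idempotent on two strands to obtain an algebra $\cA_n$. They then set
$(\al_1,\al_2)=(q^{-2},q^{2k})$ and cancel $E/[k+1]_q$, where $E$ is a quasi-idempotent on $k+1$
strands. Their main theorem says that the result is $H_{k,n}$.

The proof in \cite{PZ}, which is the only one we know, draws on the irreducible representations
of the type B Hecke algebra and of $H_{k,n}$, and on a reduced-word criterion of Stembridge. It
also contains separate inductive calculations for the renormalisation of a quasi-idempotent, for
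the leading coefficient of $E$, and for surjectivity. For $q=1$, a presentation was obtained by
Demesmay \cite{Dem} from a study of idempotents in the degenerate cyclotomic Hecke algebra.
Generators and relations for the double coset algebra of the symmetric group were also given by
Neretin \cite{Ne}.

\medskip
Our first aim is to prove the theorem of \cite{PZ} (Theorem \ref{thm-iso} below) with none of
these ingredients. We assume only standard facts on coset representatives and the commutation
rules of the Jucys--Murphy elements. Our second aim is to prove
\cite[Conjecture 4.13]{PZ} (Theorem \ref{thm-int} below), for which we know no earlier proof. It
requires no additional step. The argument has three parts.

\paragraph{The elements $\pi_m$.} Let $L_i$ be the Jucys--Murphy elements of type B and set
$\pi_m=(L_1-\al_1)\cdots(L_m-\al_1)$. In Section \ref{sec-A}, the relation defining $\cA_n$ is
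rewritten as $g_1\pi_2=q\pi_2$. A spanning set of $\cA_n$ follows, filtered by the index $m$.

\paragraph{The map to $H_{k,n}$.} The image of $\pi_m$ in $H_{k,n}$ is a multiple of the
$q$-symmetriser on $k+m$ strands. The cases $m=1,2$ of this fact verify the relations of $\cA_n$,
and the general case gives surjectivity. Counting then shows that the map is injective on the
$k$-th step of the filtration.

\paragraph{The last relation.} The element $E$ maps to zero because a central element of
$H_{2k+1}$ which kills the symmetriser on the first $k+1$ strands also kills the one on the last
$k+1$ strands. Hence $E$ is determined by its leading term, which is $[k+1]_q!\,\pi_{k+1}$ up to
a unit. This gives both theorems.

\medskip
Several of the tools are borrowed. The products $\pi_m$, and their combination with
symmetrisers as in Lemma \ref{lem-E}, go back to Dipper, James and Murphy \cite{DJ,DJM}.
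Quotients of the type B Hecke algebra of the same kind as $\cA_n$ were studied by Halverson and
Ram \cite{HR} in connection with the $q$-rook monoid algebra, and by Rosso \cite{Ro} in connection
with the mirabolic Hecke algebra. Our spanning set is modelled on the bases of these two algebras
in \cite{Ha,Wan}. Lemma \ref{lem-J} is the well-known $q$-version of the factorisation of the
symmetriser due to Jucys \cite{Ju}. The basis of double coset sums is classical; see \cite{GPA}
for a recent account. What is new here is the way these facts combine to give the presentation.

\section{The symmetric one-boundary Hecke algebra}\label{sec-A}

Let $R=\bC[q^{\pm1},\al_1^{\pm1},\al_2^{\pm1}]$. We write $[r]_q=(q^r-q^{-r})/(q-q^{-1})$ and
\[\nu_m=\sum_{w\in\fS_m}q^{2\ell(w)}=q^{m(m-1)/2}[m]_q!\ .\]
All statements of this section remain valid after any change of the ground ring.

\subsection{The Hecke algebra of type B}

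This is the $R$-algebra generated by $g_0,\dots,g_{n-1}$, subject to the braid relations
\[g_0g_1g_0g_1=g_1g_0g_1g_0\,,\qquad g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}\ \ (i\geq1)\,,\qquad
g_ig_j=g_jg_i\ \ (|i-j|\geq2)\,,\]
and to the quadratic relations
\[(g_0-\al_1)(g_0-\al_2)=0\,,\qquad (g_i-q)(g_i+q^{-1})=0\ \ (i\geq1)\,.\]
Let $B_n\supset\fS_n$ be the group of signed permutations, with Coxeter generators
$s_0,\dots,s_{n-1}$. A reduced word for $\om\in B_n$ defines an element $g_\om$. We denote by
$\ell(\om)$ its length and by $\ell_0(\om)$ its number of letters $s_0$, which is also the number
of negative values among $\om(1),\dots,\om(n)$.

We use the following standard facts; see \cite[Ch.~2]{GP} and \cite[\S8.1]{BB}. A coset of a
parabolic subgroup $W'$ has a unique shortest element. If $d$ is shortest in $dW'$, then
$g_{dw}=g_dg_w$ for $w\in W'$, and similarly on the other side. An element $\om$ is shortest in
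$\om\fS_n$ if and only if $\om(1)<\dots<\om(n)$, and these $2^n$ elements have the reduced words
\begin{equation}\label{eq-reps}
(s_{i_1}\cdots s_1s_0)\cdots(s_{i_r}\cdots s_1s_0)\,,\qquad 0\leq i_1<\dots<i_r<n\,.
\end{equation}

\paragraph{Jucys--Murphy elements.} Set $L_1=g_0$ and $L_{i+1}=g_iL_ig_i$. These elements commute
with each other. For $j\geq1$, the generator $g_j$ commutes with $L_i$ if $i\neq j,j+1$, and with
$L_j+L_{j+1}$ and $L_jL_{j+1}$ \cite[\S3]{AK}. Consequently, for any scalar $c$,
\begin{equation}\label{eq-central}
(L_1-c)\cdots(L_m-c)\ \text{ commutes with $g_j$ for all $j\neq m$.}
\end{equation}

\subsection{Factorisation of the quasi-idempotents}

For $x\in\{q,-q^{-1}\}$, the element $\Lambda^x_m=\sum_{w\in\fS_m}x^{\ell(w)}g_w$ satisfies
$\Lambda^x_mg_i=g_i\Lambda^x_m=x\Lambda^x_m$ for $1\leq i<m$. For $\{\al,\al'\}=\{\al_1,\al_2\}$,
the quasi-idempotents of \cite{PZ} are defined by
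\[E_m^{(x,\al)}=\sum_{\om\in B_m}x^{\ell(\om)-\ell_0(\om)}(-\al')^{-\ell_0(\om)}g_\om\ .\]

\begin{lem}\label{lem-E}
We have $E_m^{(x,\al)}=\Lambda^x_m\,(1-L_1/\al')\cdots(1-L_m/\al')$.
\end{lem}
\begin{proof}
The inverses of the elements \eqref{eq-reps}, with $n=m$, are the shortest representatives of the
cosets $\fS_m\om$. Therefore
\[E_m^{(x,\al)}=\Lambda^x_m\,Y_m\cdots Y_1\,,\qquad\text{where }\ 
Y_i=1-x^{i-1}g_0g_1\cdots g_{i-1}/\al'\,.\]
The generators $g_1,\dots,g_{i-1}$ commute with $L_j$ for $j>i$, so each of them acts as $x$ by
right multiplication on $\Lambda^x_m\prod_{j>i}(1-L_j/\al')$. To the right of this product, we may
thus replace $x^{i-1}g_0g_1\cdots g_{i-1}$ by $g_{i-1}\cdots g_1g_0g_1\cdots g_{i-1}=L_i$. We do so
for $i=m,m-1,\dots,1$.
\end{proof}

\subsection{The algebra $\cA_n$ and its filtration}

\begin{defi}[\cite{PZ}]
The algebra $\cA_n$ is the Hecke algebra of type B with, if $n\geq2$, the further relation
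$E_2^{(-q^{-1},\al_2)}=0$.
\end{defi}

Set $\pi_0=1$ and $\pi_m=(L_1-\al_1)\cdots(L_m-\al_1)$ for $1\leq m\leq n$. By Lemma \ref{lem-E},
the further relation is equivalent to
\begin{equation}\label{eq-rel}
g_1\pi_2=q\pi_2\,.
\end{equation}
It follows that in $\cA_n$, for $m\geq1$,
\begin{equation}\label{eq-pi}
\pi_mg_0=\al_2\pi_m\,,\qquad \pi_mg_i=g_i\pi_m=q\pi_m\quad(1\leq i<m)\,.
\end{equation}
Indeed, the first formula comes from the quadratic relation for $g_0$, and the case $i=1$ of the
second comes from \eqref{eq-rel}. The other cases follow since
$g_{i+1}=(g_ig_{i+1})g_i(g_ig_{i+1})^{-1}$ and $\pi_m$ commutes with $g_1,\dots,g_{m-1}$.

Let $\cH$ be the subalgebra of $\cA_n$ generated by $g_1,\dots,g_{n-1}$, and define
\[F_m=\sum_{0\leq j\leq\min(m,n)}\cH\,\pi_j\,\cH\,,\qquad F_{-1}=0\,.\]
Let $\cU_j$ and $\cV_j$ be the sets of shortest representatives of the cosets $u\fS_j$ and
$(\fS_j\times\fS_{n-j})v$ in $\fS_n$, respectively. The number of pairs
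$(u,v)\in\cU_j\times\cV_j$ is
\[d_j=\frac{n!}{j!}\binom nj=\binom nj^2(n-j)!\ .\]

\begin{prop}\label{prop-F}
\begin{enumerate}
\item[(a)] The module $F_m$ is spanned by the elements
\begin{equation}\label{eq-span}
g_u\pi_jg_v\,,\qquad 0\leq j\leq\min(m,n)\,,\quad u\in\cU_j\,,\quad v\in\cV_j\,.
\end{equation}
\item[(b)] We have $F_mg_0\subset F_{m+1}$. Hence $F_m$ contains every word in the generators with
at most $m$ letters $g_0$, and $F_n=\cA_n$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By \eqref{eq-central}, $\pi_j$ commutes with $g_w$ for $w\in\fS_j\times\fS_{n-j}$, so
$\cH\pi_j\cH=\sum_{v\in\cV_j}\cH\pi_jg_v$. By \eqref{eq-pi}, $\cH\pi_j$ is spanned by the
$g_u\pi_j$ with $u\in\cU_j$.

(b) The algebra $\cH$ is spanned by the products $g_i\cdots g_1h$, where $0\leq i<n$ and $h$ is a
word in $g_2,\dots,g_{n-1}$. Since $h$ commutes with $g_0$, it suffices to show that
$\pi_jg_i\cdots g_1g_0\in F_{j+1}$. If $i<j$, this element is $q^i\al_2\pi_j$. If $i\geq j$, we move
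$g_i\cdots g_{j+1}$ to the left of $\pi_j$. What remains is
\begin{equation}\label{eq-step}
\pi_jg_j\cdots g_1g_0=\pi_jL_{j+1}(g_1\cdots g_j)^{-1}
=(\pi_{j+1}+\al_1\pi_j)(g_1\cdots g_j)^{-1}\ \in\ q^{-j}\pi_{j+1}+F_j\,.\qedhere
\end{equation}
\end{proof}

\section{The fused Hecke algebra}\label{sec-H}

Fix $k\geq1$. As in \cite{PZ}, the ground ring is
\[K=\bC\bigl[q^{\pm1},(q^2-1)^{-1},\dots,(q^{2k}-1)^{-1}\bigr]\,.\]
The elements $[k]_q!$, $\nu_k$ and $\ep:=1-q^{-2}$ are invertible in $K$.

\subsection{Definition and double cosets}\label{subsec-cosets}

Let $H_{k+n}$ be the Hecke algebra of $\fS_{k+n}$ over $K$. Its generators $\si_i$ satisfy
$\si_i^2=1+(q-q^{-1})\si_i$, and its standard basis is denoted $\{\si_w\}$. Set
$\Sigma_r=\sum_{w\in\fS_r}q^{\ell(w)}\si_w$, so that $\si_i\Sigma_r=\Sigma_r\si_i=q\Sigma_r$ for
$i<r$. Then $P_k=\Sigma_k/\nu_k$ is an idempotent.

\begin{defi}[\cite{CP}]
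The fused Hecke algebra is $H_{k,n}=P_kH_{k+n}P_k$, with unit $P_k$.
\end{defi}

An element $h=\sum c_w\si_w$ belongs to $H_{k,n}$ if and only if $\si_ih=h\si_i=qh$ for all $i<k$.
By comparison of coefficients, this means that $q^{-\ell(w)}c_w$ is constant on the double cosets
of $\fS_k$. So $H_{k,n}$ has the basis
\[X_D=\nu_k^{-1}\sum_{w\in D}q^{\ell(w)}\si_w\,,\qquad D\in\fS_k\backslash\fS_{k+n}/\fS_k\,.\]

Let $I=\{k+1,\dots,k+n\}$. Restricting $w$ to $I\cap w^{-1}(I)$ gives a partial bijection of $I$,
which depends only on the double coset of $w$. It also determines this double coset: two
permutations with the same partial bijection can be made to agree on $I$ by left multiplication by
$\fS_k$, and then everywhere by right multiplication by $\fS_k$. We say that the double coset has
\emph{level} $m$ if the domain of its partial bijection has $n-m$ elements, that is, if $w$ sends
$m$ elements of $I$ into $\{1,\dots,k\}$. The possible levels are $0\leq m\leq\min(k,n)$, and for
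these $m$ all partial bijections occur. There are thus $d_m$ double cosets of level $m$, and
$H_{k,n}$ is free of rank
\[d=d_0+d_1+\dots+d_{\min(k,n)}\,.\]

\subsection{Generators and relations}

For $\Bbbk=K$ or $\Bbbk=\bC[q^{\pm1}]$, let $\cA_n(\Bbbk)$ be the $\Bbbk$-algebra obtained from
$\cA_n$ by setting
\[\al_1=q^{-2}\,,\qquad \al_2=q^{2k}\,.\]
We abbreviate $E=E_{k+1}^{(q,\al_1)}$. In $H_{k,n}$, consider the elements
\[S_0=P_k\,\si_k\cdots\si_2\si_1^2\si_2\cdots\si_k\,P_k\,,\qquad
S_i=P_k\si_{k+i}P_k\quad(1\leq i<n)\,.\]
The following is \cite[Theorem 4.10]{PZ}, together with the facts needed to state it.

\begin{thm}\label{thm-iso}
The $K$-module $\cA_{k+1}(K)$ is free, and $E=[k+1]_qE'$ for a unique $E'\in\cA_{k+1}(K)$. Let
$\cA_n^{(k)}$ be the algebra $\cA_n(K)$ with, if $n>k$, the further relation $E'=0$. For every
$n\geq0$, there is an isomorphism of $K$-algebras
\[\cA_n^{(k)}\to H_{k,n}\,,\qquad 1\mapsto P_k\,,\quad g_i\mapsto S_i\quad(0\leq i<n)\,.\]
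\end{thm}

By specialisation, the isomorphism holds for every non-zero complex number $q$ such that
$q^{2i}\neq1$ for $i=1,\dots,k$. The first assertion of the next theorem is
\cite[Conjecture 4.13]{PZ}.

\begin{thm}\label{thm-int}
In $\cA_{k+1}(\bC[q^{\pm1}])$, we have $E=[k+1]_q!\,\tilde E$ for a unique element $\tilde E$. Let
$\tilde\cA_n^{(k)}$ be the algebra $\cA_n(\bC[q^{\pm1}])$ with, if $n>k$, the further relation
$\tilde E=0$. Then $\tilde\cA_n^{(k)}$ is free of rank $d$ over $\bC[q^{\pm1}]$, and
$g_i\mapsto S_i$ embeds it in $H_{k,n}$.
\end{thm}

Let $B_n(\bar1\bar2)$ be the set of $\om\in B_n$ such that the negative entries of
$\om(1),\dots,\om(n)$ decrease in absolute value from left to right. The proof also yields the
bases of \cite[Theorem 2.6 and Corollary 4.11]{PZ}.

\begin{coro}\label{coro-basis}
The elements $g_\om$ with $\om\in B_n(\bar1\bar2)$ form an $R$-basis of $\cA_n$. Those with
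$\ell_0(\om)\leq k$ form a basis of $\cA_n^{(k)}$ and of $\tilde\cA_n^{(k)}$.
\end{coro}

\subsection{Proof of Theorems \ref{thm-iso} and \ref{thm-int}}

We treat both choices of $\Bbbk$ together. Unless otherwise stated, $F_m$ refers to
$\cA_n(\Bbbk)$.

\paragraph{The morphism $\phi$.} Let $J_1=1$ and $J_{r+1}=\si_rJ_r\si_r$ be the Jucys--Murphy
elements of $H_{k+n}$. They obey the commutation rules of Section \ref{sec-A} (put $g_0=1$ there),
and $\Sigma_rJ_i=q^{2(i-1)}\Sigma_r$ for $i\leq r$.

\begin{lem}\label{lem-J}
We have $\Sigma_r(J_{r+1}-q^{-2})=\ep\,\Sigma_{r+1}$.
\end{lem}
\begin{proof}
By induction on $r$, the quadratic relation gives
$J_{r+1}=1+(q-q^{-1})\sum_{i=1}^r\si_{(i,r+1)}$, where $(i,r+1)$ is a transposition. Writing
$\si_{(i,r+1)}=\si_i\cdots\si_{r-1}\si_r\si_{r-1}\cdots\si_i$, we obtain
\[\Sigma_r(J_{r+1}-1)=\ep\,\Sigma_r\sum_{i=1}^rq^{r-i+1}\si_r\cdots\si_i
=\ep\,(\Sigma_{r+1}-\Sigma_r)\,.\]
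The last equality is the decomposition of $\fS_{r+1}$ into cosets of $\fS_r$.
\end{proof}

The elements $J_{k+1},\si_{k+1},\dots,\si_{k+n-1}$ commute with $P_k$, so $S_0=P_kJ_{k+1}$ and
$S_i=P_k\si_{k+i}$. They satisfy the braid relations of type B, the relation of length four being
$J_{k+1}J_{k+2}=J_{k+2}J_{k+1}$. Substituting $S_i$ for $g_i$ turns $L_i$ into $P_kJ_{k+i}$. By
Lemma \ref{lem-J}, it therefore turns $\pi_m$ into
\begin{equation}\label{eq-image}
P_k(J_{k+1}-q^{-2})\cdots(J_{k+m}-q^{-2})=\ep^m\nu_k^{-1}\Sigma_{k+m}
=\ep^m\sum_{D\subset\fS_{k+m}}X_D\,.
\end{equation}
For $m=1$, this element is killed by $J_{k+1}-q^{2k}$, which is the quadratic relation for $g_0$.
For $m=2$, it is killed by $\si_{k+1}-q$, which is \eqref{eq-rel}. Hence $g_i\mapsto S_i$ defines a
morphism
\[\phi:\cA_n(\Bbbk)\to H_{k,n}\,.\]

\paragraph{Surjectivity.} The cosets of a given level are all reached from one of them by
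multiplication by the $\si_i^{\pm1}$ with $i>k$. This gives the next lemma.

\begin{lem}\label{lem-surj}
Let $m\leq\min(k,n)$. If $D$ has level at most $m$, then $\ep^mX_D\in\phi(F_m)$.
\end{lem}
\begin{proof}
We use induction on $m$, so only the cosets of level exactly $m$ need to be considered. In the sum
\eqref{eq-image}, there is a single coset $D_m$ of level $m$, whose partial bijection is the
identity of $\{k+m+1,\dots,k+n\}$. All the others have smaller level. Thus
$\ep^mX_{D_m}\in\phi(F_m)$.

Every coset of level $m$ is obtained from $D_m$ by permuting $I$ on the left and on the right.
Moreover, $\phi(F_m)$ is stable under multiplication on both sides by $\si_i^{\pm1}$ for $i>k$. So
it is enough to check that, for $i>k$ and $s_iD\neq D$,
\[X_{s_iD}=(q\si_i)^{\pm1}X_D\,,\]
the right-hand version being symmetric. Let $w\in D$. The numbers $w^{-1}(i)$ and $w^{-1}(i+1)$
are not both at most $k$, since otherwise $s_iw\in w\fS_k$. Their relative order is therefore the
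same for all $w\in D$. So $\ell(s_iw)-\ell(w)=\pm1$ is constant on $D$, and the formula follows.
\end{proof}

In particular, $\phi(F_k)=H_{k,n}$ when $\Bbbk=K$.

\paragraph{Injectivity on $F_k$.} The module $F_k$ is spanned by the $d$ elements \eqref{eq-span}
with $m=k$. By Lemma \ref{lem-surj}, their images span the $d$-dimensional space
$\bC(q)\otimes_KH_{k,n}$, so they are linearly independent. Hence
\begin{equation}\label{eq-inj}
\text{these $d$ elements form a basis of $F_k$, and $\phi$ is injective on $F_k$.}
\end{equation}
For $n\leq k$ we have $F_k=\cA_n(\Bbbk)$, and the assertions about $\cA_n^{(k)}$ and
$\tilde\cA_n^{(k)}$ are proved.

\paragraph{Freeness of $\cA_n$.} In this paragraph only, $k$ varies. Suppose that
$\sum r_{j,u,v}\,g_u\pi_jg_v=0$ in $\cA_n$, with $r_{j,u,v}\in R$ and indices as in \eqref{eq-span}
for $m=n$. The relations of $\cA_n$ are homogeneous in $g_0,\al_1,\al_2$. So for any $k\geq n$ and
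$t\in\bC^\times$, we may substitute
\[g_0\mapsto tS_0\,,\qquad g_i\mapsto S_i\ \ (i\geq1)\,,\qquad \al_1\mapsto tq^{-2}\,,\qquad
\al_2\mapsto tq^{2k}\,.\]
This sends $g_u\pi_jg_v$ to $t^j\phi(g_u\pi_jg_v)$, and \eqref{eq-inj} gives
$r_{j,u,v}(q,tq^{-2},tq^{2k})=0$. Varying first $k$ and then $t$, we find $r_{j,u,v}=0$. Thus the
elements $g_u\pi_jg_v$ form an $R$-basis of $\cA_n$. In particular $\cA_{k+1}(\Bbbk)$ is free, so
that $E'$ and $\tilde E$ are unique if they exist.

\paragraph{The last relation.} We now work in $\cA_{k+1}(\Bbbk)$, whose image lies in
$H_{2k+1}$.

\begin{lem}\label{lem-zero}
We have $\phi(E)=0$.
\end{lem}
\begin{proof}
Let $\Sigma'$ be obtained from $\Sigma_{k+1}$ by replacing each $\si_i$ by $\si_{k+i}$. It commutes
with $P_k$, and Lemma \ref{lem-E} gives
\[\phi(E)=\Sigma'P_k\prod_{i=k+1}^{2k+1}(1-q^{-2k}J_i)\,.\]
The element $C=\prod_{i=1}^{2k+1}(1-q^{-2k}J_i)$ is central in $H_{2k+1}$ by \eqref{eq-central}.
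Its factor with $i=k+1$ kills $\Sigma_{k+1}$, so $\Sigma_{k+1}C=0$. Now
$\Sigma'=\tau^k\Sigma_{k+1}\tau^{-k}$, where $\tau=\si_1\cdots\si_{2k}$. Hence $\Sigma'C=0$, and
\[0=P_k\Sigma'C=\Sigma'P_kC=\prod_{i=1}^{k}\bigl(1-q^{2(i-1-k)}\bigr)\cdot\phi(E)\,.\]
The scalar in front is invertible in $K$.
\end{proof}

All double cosets have level at most $k$. So by \eqref{eq-image} and Lemma \ref{lem-surj}, there is
$y\in F_k$ with $\phi(y)=\phi(\pi_{k+1})$. Set
\[Z=\pi_{k+1}-y\ \in\ \ker\phi\,.\]
The difference $\prod_{i=1}^{k+1}(L_i-\al_2)-\pi_{k+1}$ is a combination of products of at most $k$
of the $L_i$, so it lies in $F_k$ by Proposition \ref{prop-F}(b). Moreover,
$\Lambda^q_{k+1}\pi_{k+1}=\nu_{k+1}\pi_{k+1}$ by \eqref{eq-pi}. Lemma \ref{lem-E} now gives
\[E\in c\,\pi_{k+1}+F_k\,,\qquad\text{where }\ 
c=(-\al_2)^{-(k+1)}\nu_{k+1}=(-1)^{k+1}q^{-3k(k+1)/2}\,[k+1]_q!\ .\]
Thus $E-cZ$ belongs to $F_k$, and also to $\ker\phi$ by Lemma \ref{lem-zero}. By \eqref{eq-inj},
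\[E=cZ\,.\]
This proves that $\tilde E$ exists and equals $Z$ up to a sign and a power of $q$, and that
$E'=[k]_q!\,\tilde E$. Since $[k]_q!$ is invertible in $K$, the further relation in both theorems
is equivalent to $Z=0$.

\paragraph{End of the proof.} Let $n>k$ and let $A$ be the quotient of $\cA_n(\Bbbk)$ by $Z=0$.
The map $\phi$ factors through $A$. In $A$ we have $\pi_{k+1}=y$, so $F_{k+1}$ and $F_k$ have the
same image. By Proposition \ref{prop-F}(b), this image is stable under right multiplication by all
the generators. It contains $1$, so it is $A$. In the sequence
\[F_k\to A\to H_{k,n}\,,\]
the first map is therefore surjective, while the composite is injective by \eqref{eq-inj}. Hence
the first map is bijective and the second is injective. When $\Bbbk=K$, the second map is also
surjective by Lemma \ref{lem-surj}. This proves Theorems \ref{thm-iso} and \ref{thm-int}. \qed

\begin{rem}
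For $k=1$ we have $H_{1,n}=H_{n+1}$. With $b=1+qg_1$, one finds
$Z=\pi_2-\ep\,b\pi_1b+q^2\ep^2b$. The equality $\phi(Z)=0$ is the familiar identity
$\Sigma_3=(1+q\si_2)(1+q\si_1)(1+q\si_2)-q^2(1+q\si_2)$.
\end{rem}

\subsection{Proof of Corollary \ref{coro-basis}}

We have shown that the elements $g_u\pi_jg_v$ form a basis of $\cA_n$, and that those with
$j\leq k$ form a basis of $\cA_n^{(k)}$ and of $\tilde\cA_n^{(k)}$. It remains to change basis.

Let $w_j=s_0(s_1s_0)\cdots(s_{j-1}\cdots s_1s_0)$. This is the involution with values
$-j,\dots,-1,j+1,\dots,n$. Any $\om\in B_n$ with $\ell_0(\om)=j$ is uniquely of the form $uw_jv$
with $u\in\fS_n$ and $v\in\cV_j$, the element $v$ being fixed by the positions
$v^{-1}(1)<\dots<v^{-1}(j)$ of the negative entries. These entries are $-u(j),\dots,-u(1)$ from left
to right, so $\om\in B_n(\bar1\bar2)$ if and only if $u\in\cU_j$. Both $w_j$ and
$(w_jv)^{-1}=v^{-1}w_j$ are increasing on $\{1,\dots,n\}$, and therefore $g_\om=g_ug_{w_j}g_v$.

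By induction on $j$, Proposition \ref{prop-F}(b) and \eqref{eq-step} give
$g_{w_j}\in q^{-j(j-1)/2}\pi_j+F_{j-1}$. Hence
\[g_\om\in q^{-j(j-1)/2}\,g_u\pi_jg_v+F_{j-1}\,.\]
The transition matrix is triangular with invertible diagonal entries, and the corollary
follows. \qed

\end{document}
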